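\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\BS}{\mathfrak S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bb}{\mathfrak B}
\newcommand{\PP}{\mathcal P}
\newcommand{\CM}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\newcommand{\lam}{\lambda}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\BD}{Bd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Column words and tensor spaces]
{Column words, Specht filtrations and tensor spaces for the Brauer algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

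\begin{abstract}
Let $m,n$ be positive integers. Jun Hu constructed an integral basis of the
Brauer algebra $\bb_n(-2m)$ which gives a Specht filtration for $\BS_{2n}$
and contains a basis of the annihilator of the symplectic tensor space
$V^{\otimes n}$, where $V$ has rank $2m$. We give a short proof of these
results over any commutative ring. The basis is indexed by standard tableaux
with even rows, and we show that it pairs triangularly with the column words
of the same tableaux. The proof uses no Schur--Weyl duality, no invariant
theory and no straightening law.
\end{abstract}
\maketitle

\section{Introduction}

A Brauer $n$-diagram is a perfect matching of $2n$ vertices, drawn in two
rows of $n$. We number the top row $1,3,\dots,2n-1$ and the bottom row
$2,4,\dots,2n$, from left to right. The set $\BD_n$ of these diagrams has
$(2n-1)!!=1\cdot3\cdots(2n-1)$ elements, and it is a $\Z[x]$-basis of the
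Brauer algebra $\bb_n(x)$ of \cite{B}. The product $D_1D_2$ is formed by
stacking $D_1$ on top of $D_2$ and replacing each closed loop by a factor
$x$. The algebra is generated by the diagrams $s_j,e_j$ with $1\le j<n$. Here
$s_j$ has the edges $\{2j-1,2j+2\}$ and $\{2j,2j+1\}$, while $e_j$ has the
edges $\{2j-1,2j+1\}$ and $\{2j,2j+2\}$. All their other edges are vertical.

Throughout, $R$ is a commutative ring. Let $V$ be the free $R$-module on
$v_1,\dots,v_{2m}$, and put $k'=2m+1-k$. We give $V$ the bilinear form with
$(v_k,v_{k'})=1=-(v_{k'},v_k)$ for $1\le k\le m$, all other pairs of basis
vectors having value $0$. The specialized algebra $\bb_n(-2m)_R$ acts on
$V^{\otimes n}$ from the right (see \cite{B}, \cite{DDH}). The generators
$s_j$ and $e_j$ act on the tensor factors $j$ and $j+1$ by
\begin{equation}\label{action}
u\otimes v\mapsto -v\otimes u
\quad\text{and}\quad
u\otimes v\mapsto (u,v)\,\theta
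\end{equation}
respectively, where
$\theta=\sum_{k=1}^m(v_{k'}\otimes v_k-v_k\otimes v_{k'})$. Let
$$\varphi:(\bb_n(-2m)_R)^{op}\rightarrow\End_R(V^{\otimes n})$$
be the resulting homomorphism. When $R$ is an infinite field, its image is
the centralizer of the symplectic group \cite{DDH}. Our subject is its kernel.

Write $2\PP_n$ for the set of partitions of $2n$ into even parts. For a
tableau $\ft$ with entries $1,\dots,2n$ and shape in $2\PP_n$, put
$$X_\ft:=\text{the sum of all $D\in\BD_n$ each of whose edges lies in a row
of $\ft$}.$$
The main results of \cite{Hu} are the following. In the arXiv version of that
paper they are Theorems 2.12, 2.14 and 3.5, together with Remark 3.6.

\begin{thm}[Hu]\label{hu}
Let $\ft$ run over the standard tableaux with shape in $2\PP_n$.

1) The elements $X_\ft$ form an $R$-basis of $\bb_n(-2m)_R$.

2) Ordered by dominance of shapes, they give a Specht filtration for the
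action of $\BS_{2n}$ on the vertices, with one factor $S_R^\lam$ for each
$\lam\in2\PP_n$.

3) The $X_\ft$ for which $\ft$ has more than $2m$ columns form an $R$-basis
of $\Ker\varphi$. This kernel is an $\BS_{2n}$-submodule.
\end{thm}

Hu proves 1) and 2) with Murphy's basis, Jucys--Murphy operators and the
decomposition of the module over $\mathbb Q$. For 3) he finds
$\dim\Ker\varphi$ from the duality theorem of \cite{DDH}, tilting modules
and a branching law, and then shows by a long computation that the required
elements act as zero.

There are several other approaches. Up to sign, the $X_\ft$ correspond to the
multilinear standard products of Pfaffians of De Concini and Procesi. Thus 1)
and 3) can also be extracted from \cite[Theorems 6.5 and 6.7]{CP}, which rest
on a straightening law for Pfaffians (see \cite{EH} for a recent account).
Hu and Xiao \cite{HX} and Lehrer and Zhang \cite{LZ} study a single generator
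of the ideal $\Ker\varphi$. Rubey and Westbury \cite{RW} give a short
description of the kernel over $\mathbb C$, which depends on the first
fundamental theorem, the symplectic branching rule and a bijection of
Sundaram. Bowman, Enyang and Goodman \cite{BEG} obtain another integral basis
of the kernel from towers of cellular algebras. Specht filtrations of the
permutation module on perfect matchings were also constructed by Paget
\cite{P}.

In this paper we derive all of Theorem \ref{hu} from one observation. The
matrix entries of $\varphi(X_\ft)$ are indexed by the ways of placing a letter
from $\{1,\dots,2m\}$ on each vertex, and an entry vanishes if a letter is
repeated along a row of $\ft$. For standard $\ft$, the lexicographically
first word without such a repetition places the letter $j$ on column $j$.
This word determines $\ft$. It is available exactly when $\ft$ has at most
$2m$ columns, and with a suitable numbering of the basis of $V$ its entry is
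$\pm1$. So the $X_\ft$ with too many columns act as zero, and the others act
by linearly independent operators. The three parts of Theorem \ref{hu} are
proved as Theorems \ref{basis}, \ref{specht} and \ref{kernel}. The only
outside input, apart from the existence of the action \eqref{action} and
elementary facts on dominance, is Young's recursion for the number of standard
tableaux.

The ingredients are classical. Passing from diagrams to multilinear forms
goes back to Brauer and is used in \cite{LZ} and \cite{RW}. The leading term
argument is modelled on the usual proof that standard polytabloids are
independent \cite[\S8]{J}, and Lemma \ref{dom} is a form of the basic
combinatorial lemma of \cite[\S3]{J}. What we add is their direct application
to the elements $X_\ft$, which settles the basis, the filtration and the
kernel together. We are not aware of an earlier proof along these lines.

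\section{The $\BS_{2n}$-action and column words}

In this section we pair diagrams with words, and we use the pairing to obtain
the basis and the filtration. The multiplication of diagrams and the integer
$m$ play no part here.

Let $\bb_{n,R}$ be the free $R$-module on $\BD_n$, and let
$\bb_n=\bb_{n,\Z}$. Permutations act on the right. For $w\in\BS_{2n}$, the
diagram $D\ast w$ has an edge $\{pw,qw\}$ for each edge $\{p,q\}$ of $D$
(cf.\ \cite{FG}). Clearly
$$X_\ft\ast w=X_{\ft w}.$$
Let $\ft^\lam$ be the $\lam$-tableau filled with $1,2,\dots$ row by row, and
put $X_\lam=X_{\ft^\lam}$. If $\ft=\ft^\lam d(\ft)$, then
$X_\ft=X_\lam\ast d(\ft)$ is the element called $X_{\lam,\ft}$ in \cite{Hu}.

A \emph{word} is a sequence $c=(c_1,\dots,c_{2n})$ of positive integers,
called letters. We say that the vertex $a$ \emph{carries} the letter $c_a$.
The group $\BS_{2n}$ acts on words from the left by $(wc)_a=c_{aw}$. For
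letters $i,j$ we define $\omega(i,j)$ by
$$\omega(2k-1,2k)=1,\qquad \omega(2k,2k-1)=-1\qquad(k\ge1),$$
and $\omega(i,j)=0$ in all other cases.

\begin{dfn}\label{pair}
For a word $c$ and a diagram $D$ with edges
$\{p_1,q_1\},\dots,\{p_n,q_n\}$, let
$$\langle D,c\rangle:=\sgn(p_1,q_1,\dots,p_n,q_n)
\prod_{k=1}^n\omega(c_{p_k},c_{q_k}).$$
We extend this linearly to define $\langle b,c\rangle\in R$ for
$b\in\bb_{n,R}$.
\end{dfn}

Reordering the edges changes neither the sign nor the product, and reversing
an edge negates both. Hence $\langle D,c\rangle$ is well defined. Replacing
each $p_k,q_k$ by $p_kw,q_kw$ gives
\begin{equation}\label{equiv}
\langle b\ast w,c\rangle=\sgn(w)\,\langle b,wc\rangle .
\end{equation}

The \emph{column word} $c(\ft)$ of a tableau $\ft$ is the word in which each
entry of the $j$th column of $\ft$ carries the letter $j$.

\begin{lem}\label{rows}
Let $\ft$ be any tableau of shape $\lam\in2\PP_n$.

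1) If two entries in one row of $\ft$ carry the same letter of $c$, then
$\langle X_\ft,c\rangle=0$.

2) We have $\langle X_\ft,c(\ft)\rangle=\pm1$, and the value is $1$ when
$\ft=\ft^\lam$.
\end{lem}

\begin{proof}
It is enough to take $R=\Z$. In 1), the transposition of the two entries
fixes both $X_\ft$ and $c$. By \eqref{equiv}, the integer
$\langle X_\ft,c\rangle$ equals its own negative.

In 2), a diagram occurring in $X_\ft$ pairs nontrivially with $c(\ft)$ only
if, in every row, it joins the first entry to the second, the third to the
fourth, and so on. There is exactly one such diagram, and it contributes
$\pm1$. When $\ft=\ft^\lam$ its edges are the $\{2k-1,2k\}$, so it
contributes $1$.
\end{proof}

Let $\T_n$ be the set of all standard tableaux with shape in $2\PP_n$. The
columns of a standard tableau are increasing, so the tableau is determined by
its column word. We can therefore order $\T_n$ totally, by writing $\fs<\ft$
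when $c(\fs)$ precedes $c(\ft)$ lexicographically. The next proposition is
the key step.

\begin{prop}\label{tri}
If $\fs,\ft\in\T_n$ and $\fs<\ft$, then $\langle X_\ft,c(\fs)\rangle=0$.
\end{prop}

\begin{proof}
Let $a$ be the first position at which the two column words differ, so that
$i:=c(\fs)_a<c(\ft)_a$. Let $a_0$ be the entry of $\ft$ in column $i$ and in
the same row as $a$. It stands to the left of $a$, so $a_0<a$. Hence
$$c(\fs)_{a_0}=c(\ft)_{a_0}=i=c(\fs)_a,$$
and Lemma \ref{rows} 1) applies.
\end{proof}

\begin{cor}\label{lead}
Let $b=\sum_{\ft\in\T_n}r_\ft X_\ft$, where the $r_\ft\in R$ are not all
zero. If $\fs$ is the least tableau with $r_\fs\neq0$, then
$\langle b,c(\fs)\rangle=\pm r_\fs\neq0$.
\end{cor}

\begin{proof}
Combine Proposition \ref{tri} with Lemma \ref{rows} 2).
\end{proof}

For example, let $n=2$. The tableaux in $\T_2$ have rows $13/24$, $12/34$
and $1234$, and their column words are $1122$, $1212$ and $1234$. The values
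of the pairing are
$$\begin{array}{c|rrr}
 &1122&1212&1234\\ \hline
X_{13/24}=e_1&-1&0&0\\
X_{12/34}=1&0&1&1\\
X_{1234}=1+s_1+e_1&0&0&1
\end{array}$$

The following count is well known from the Robinson--Schensted
correspondence (cf.\ \cite[Theorem 4]{K}). We include a proof.

\begin{lem}\label{count}
$|\T_n|=(2n-1)!!$.
\end{lem}

\begin{proof}
Let $f^\mu$ be the number of standard $\mu$-tableaux. We use Young's two
identities (see \cite[\S2.8]{S})
$$f^\lam=\sum_{\mu=\lam-\square}f^\mu,\qquad
(|\kappa|+1)f^\kappa=\sum_{\mu=\kappa+\square}f^\mu ,$$
where $\mu$ runs over the partitions obtained by removing, respectively
adding, one node. Let $O$ be the set of partitions of $2n-1$ with exactly one
odd part. Removing a node from a member of $2\PP_n$, or adding a node to a
member of $2\PP_{n-1}$, gives a member of $O$. Each $\mu\in O$ arises exactly
once in each way, namely from the partitions obtained by lengthening and by
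shortening its odd row. Therefore
$$|\T_n|=\sum_{\mu\in O}f^\mu=(2n-1)\,|\T_{n-1}|,$$
and the lemma follows by induction from $|\T_0|=1$.
\end{proof}

\begin{thm}\label{basis}
The set $\{X_\ft\mid\ft\in\T_n\}$ is an $R$-basis of $\bb_{n,R}$.
\end{thm}

\begin{proof}
Write $X_\ft=\sum_DA_{\ft,D}D$ and put $B_{D,\fs}=\langle D,c(\fs)\rangle$.
By Lemma \ref{count}, $A$ and $B$ are square integer matrices. Their product
$AB=\bigl(\langle X_\ft,c(\fs)\rangle\bigr)$ is triangular with diagonal
entries $\pm1$, by Proposition \ref{tri} and Lemma \ref{rows} 2). Hence
$\det A=\pm1$, and $A$ is invertible over every $R$.
\end{proof}

We now turn to the filtration. Write $\mu'$ for the conjugate of a partition
$\mu$, and $\unlhd$ for the dominance order. A word has \emph{type} $\mu$ if
each letter $j$ occurs in it $\mu'_j$ times. The words of type $\mu$ form one
$\BS_{2n}$-orbit, which contains the column words of all $\mu$-tableaux.

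\begin{lem}\label{dom}
Let $\nu,\mu\in2\PP_n$. Suppose that $\langle X_\ft,c\rangle\neq0$, where
$\ft$ is a $\nu$-tableau and $c$ has type $\mu$. Then $\nu\unlhd\mu$. If
$\nu=\mu$, then the $i$th row of $\ft$ carries the letters $1,\dots,\mu_i$ in
some order, for every $i$.
\end{lem}

\begin{proof}
By Lemma \ref{rows} 1), at most $\min(j,\nu_i)$ entries of row $i$ carry a
letter $\le j$. Summing over the rows, we get
$$\mu'_1+\dots+\mu'_j\le\sum_i\min(j,\nu_i)=\nu'_1+\dots+\nu'_j .$$
So $\mu'\unlhd\nu'$, that is, $\nu\unlhd\mu$. If $\nu=\mu$, the bound is
attained for every $i$ and $j$. Taking $j=\mu_i$ gives the last assertion.
\end{proof}

We call $\Lambda\subseteq2\PP_n$ an \emph{upper set} if it contains every
member of $2\PP_n$ which dominates one of its members. Let $\CM_R^\Lambda$ be
the $R$-span of the $X_\ft$ with $\ft\in\T_n$ of shape in $\Lambda$. By
Theorem \ref{basis}, these elements are a basis of $\CM_R^\Lambda$, and
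$\CM_R^\Lambda\cong R\otimes_\Z\CM_\Z^\Lambda$. The modules $\CM_R^\lam$ and
$\CM_R^{\rhd\lam}$ of \cite{Hu} are those belonging to the upper sets
$\{\nu\mid\nu\unrhd\lam\}$ and $\{\nu\mid\nu\rhd\lam\}$.

\begin{prop}\label{upper}
Let $\Lambda$ be an upper set. An element $b\in\bb_{n,R}$ lies in
$\CM_R^\Lambda$ if and only if $\langle b,c\rangle=0$ for every word $c$ whose
type lies in $2\PP_n\setminus\Lambda$. In particular, $\CM_R^\Lambda$ is an
$R[\BS_{2n}]$-submodule.
\end{prop}

\begin{proof}
The condition is necessary by Lemma \ref{dom}. Conversely, suppose that $b$
satisfies it. By Theorem \ref{basis}, after subtracting an element of
$\CM_R^\Lambda$ we may assume that $b$ involves only $X_\ft$ with shapes
outside $\Lambda$. If $b\ne0$, Corollary \ref{lead} gives
$\langle b,c(\fs)\rangle\ne0$ for some $\fs\in\T_n$ with shape outside
$\Lambda$, a contradiction. Finally, the condition is $\BS_{2n}$-invariant by
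\eqref{equiv}.
\end{proof}

We use the same Specht modules as \cite{Hu}. Let $\BS_\mu$ be the row
stabilizer of $\ft^\mu$, and put $x_\mu=\sum_{w\in\BS_\mu}w$ and
$y_\mu=\sum_{w\in\BS_\mu}\sgn(w)w$. Let $w_\mu$ be the permutation for which
$\ft^\mu w_\mu$ is filled with $1,2,\dots$ column by column. Then
$$S^\lam:=y_{\lam'}w_{\lam'}x_\lam\,\Z[\BS_{2n}],\qquad
S_R^\lam:=R\otimes_\Z S^\lam .$$

\begin{thm}\label{specht}
If $\lam$ is a minimal element of an upper set $\Lambda$, then
$$\CM_R^\Lambda/\CM_R^{\Lambda\setminus\{\lam\}}\cong S_R^\lam$$
as $R[\BS_{2n}]$-modules. In particular,
$\CM_R^\lam/\CM_R^{\rhd\lam}\cong S_R^\lam$, and $\bb_{n,R}$ has a Specht
filtration with one factor $S^\lam_R$ for each $\lam\in2\PP_n$.
\end{thm}

\begin{proof}
By Theorem \ref{basis} the quotient commutes with base change, so we take
$R=\Z$. Put $c=c(\ft^\lam)$, and define
$$\rho:\CM_\Z^\Lambda\rightarrow\Z[\BS_{2n}],\qquad
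\rho(b)=\sum_{w\in\BS_{2n}}\langle b\ast w^{-1},c\rangle\,w .$$
This is a homomorphism of right modules. By \eqref{equiv}, $\rho(b)=0$ if and
only if $b$ pairs to zero with all words of type $\lam$. So
$\Ker\rho=\CM_\Z^{\Lambda\setminus\{\lam\}}$ by Proposition \ref{upper}.
Modulo this kernel, $X_\lam$ generates $\CM_\Z^\Lambda$. It remains to compute
$\rho(X_\lam)$.

The stabilizer of $c$ is the column stabilizer
$C=w_{\lam'}^{-1}\BS_{\lam'}w_{\lam'}$ of $\ft^\lam$. Suppose that $w$ occurs
in $\rho(X_\lam)$. Then $\langle X_\lam,w^{-1}c\rangle\ne0$, so Lemma
\ref{dom} gives $r\in\BS_\lam$ with $rw^{-1}c=c$. Thus $w=gr$ with $g\in C$,
and this expression is unique because $C\cap\BS_\lam=1$. For any $g\in C$ and
$r\in\BS_\lam$, the coefficient of $gr$ is
$$\langle X_\lam\ast r^{-1}g^{-1},c\rangle
=\langle X_\lam\ast g^{-1},c\rangle=\sgn(g),$$
by \eqref{equiv} and Lemma \ref{rows} 2). Hence
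$$\rho(X_\lam)=\sum_{g\in C}\sgn(g)\,g\,x_\lam
=w_{\lam'}^{-1}y_{\lam'}w_{\lam'}x_\lam ,$$
and left multiplication by $w_{\lam'}$ maps the image of $\rho$ isomorphically
onto $S^\lam$. To obtain the filtration, start from $\Lambda=2\PP_n$ and
remove one minimal element at a time.
\end{proof}

\section{The annihilator of $V^{\otimes n}$}

In this section we identify the pairing of Section 2 with the matrix entries
of $\varphi$, and we read off the kernel. Nothing after Theorem \ref{basis}
is needed for this, except the notation $\CM_R^\lam$.

We renumber the basis of $V$ by
$$z_{2k-1}:=v_k,\qquad z_{2k}:=v_{k'}\qquad(1\le k\le m),$$
so that $(z_i,z_j)=\omega(i,j)$. We extend the form to $V^{\otimes n}$ by
$$(u_1\otimes\dots\otimes u_n,\ \tilde u_1\otimes\dots\otimes\tilde u_n)
=\prod_{k=1}^n(u_k,\tilde u_k).$$
For a word $c$ with letters at most $2m$, put
$$z_c^{\rm top}:=z_{c_1}\otimes z_{c_3}\otimes\dots\otimes z_{c_{2n-1}},
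\qquad
z_c^{\rm bot}:=z_{c_2}\otimes z_{c_4}\otimes\dots\otimes z_{c_{2n}}.$$

\begin{lem}\label{entries}
For every $b\in\bb_n(-2m)_R$ and every word $c$ with letters at most $2m$,
$$\bigl(z_c^{\rm top}\,b,\ z_c^{\rm bot}\bigr)=\langle b,c\rangle .$$
\end{lem}

The lemma is a check of signs, which we carry out in Section 4. On the basis
of simple tensors in the $z_i$, the Gram matrix of the form is a signed
permutation matrix. So the lemma has the following consequence.

\begin{cor}\label{crit}
An element $b$ lies in $\Ker\varphi$ if and only if $\langle b,c\rangle=0$ for
every word $c$ with letters at most $2m$. \qed
\end{cor}

We can now prove the main theorem.

\begin{thm}\label{kernel}
For any commutative ring $R$, the elements $X_\ft$, where $\ft\in\T_n$ has
more than $2m$ columns, form an $R$-basis of $\Ker\varphi$. Thus $\varphi$ is
injective if $n\le m$, and
$$\Ker\varphi=\CM_R^{(2m+2,\,2^{n-m-1})}$$
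if $n>m$. Moreover, $\Ker\varphi$ is an $\BS_{2n}$-submodule.
\end{thm}

\begin{proof}
Suppose that $\ft$ has more than $2m$ columns. Any word with letters at most
$2m$ repeats a letter on the first row of $\ft$. So $X_\ft\in\Ker\varphi$, by
Lemma \ref{rows} 1) and Corollary \ref{crit}.

In view of Theorem \ref{basis}, it remains to show that a nonzero combination
$b$ of the $X_\ft$, with $\ft\in\T_n$ having at most $2m$ columns, is not in
$\Ker\varphi$. Corollary \ref{lead} gives $\langle b,c(\fs)\rangle\ne0$ for
one of these tableaux $\fs$. The letters of $c(\fs)$ are at most $2m$, so
$b\notin\Ker\varphi$.

Let $\lam\in2\PP_n$. If $n\le m$, then $\lam_1\le2m$. If $n>m$, then
$\lam_1>2m$ is equivalent to $\lam\unrhd(2m+2,2^{n-m-1})$, because all nonzero
parts of $\lam$ are even. This gives the second assertion. The last one
follows from Corollary \ref{crit} and \eqref{equiv}.
\end{proof}

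\begin{rem}
The proof also shows that the $\varphi(X_\ft)$, where $\ft\in\T_n$ has at most
$2m$ columns, form an $R$-basis of the image of $\varphi$. So the independence
of $\dim\Ker\varphi$ from the ground field, which is an input in \cite{Hu}, is
here a consequence.
\end{rem}

\section{Proof of Lemma \ref{entries}}

By linearity we may assume that $b$ is a diagram $D$. Put
$F_D(c)=(z_c^{\rm top}D,\,z_c^{\rm bot})$.

First let $D=e_1e_3\cdots e_{2f-1}$, where $0\le 2f\le n$. We have
$\theta=\sum_k(z_{2k}\otimes z_{2k-1}-z_{2k-1}\otimes z_{2k})$, which gives
$(\theta,z_i\otimes z_j)=-\omega(i,j)$. So \eqref{action} yields
$$F_D(c)=(-1)^f\prod_{k=1}^f\omega(c_{4k-3},c_{4k-1})\,
\omega(c_{4k-2},c_{4k})\prod_{k=2f+1}^n\omega(c_{2k-1},c_{2k}).$$
The pairs of subscripts here are the edges of $D$. Listed in this order, they
form the permutation $(1,3,2,4,\dots)$, which is a product of $f$
transpositions. Hence $F_D(c)=\langle D,c\rangle$.

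Next let $D$ be arbitrary, and consider the transpositions
$\sigma=(2j-1,2j+1)$ and $\tau=(2j,2j+2)$. Then $s_jD=D\ast\sigma$ and
$Ds_j=D\ast\tau$. By \eqref{action},
$$z_c^{\rm top}s_j=-z_{\sigma c}^{\rm top},\qquad
z_c^{\rm bot}s_j=-z_{\tau c}^{\rm bot},$$
and $(us_j,v)=(u,vs_j)$ for all $u,v\in V^{\otimes n}$. Since $\sigma$ fixes
the bottom vertices and $\tau$ fixes the top vertices, it follows that
$$F_{D\ast\sigma}(c)=-F_D(\sigma c),\qquad F_{D\ast\tau}(c)=-F_D(\tau c).$$
By \eqref{equiv}, the pairing $\langle D,c\rangle$ obeys the same two rules.
So if the lemma holds for $D$, it holds for $s_jD$ and for $Ds_j$.

Finally, a diagram with $f$ horizontal edges in each row is obtained from
$e_1e_3\cdots e_{2f-1}$ by permuting the top vertices and permuting the bottom
vertices, that is, by left and right multiplications by the $s_j$. The lemma
therefore holds for all diagrams. \qed

\end{document}
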